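\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Sing}{{\rm Sing}\,}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\par\bigskip\noindent}
\begin{document}
\title[Higher Durfee--Saito inequalities]
{Higher Durfee--Saito inequalities for absolutely isolated hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ define an isolated hypersurface singularity in $n$ variables. Eriksson and Freixas i Montplet conjectured a bound for the number of spectral numbers not exceeding an integer $k<n/2$, in terms of the Milnor number and the Eulerian numbers. The case $k=1$ is the inequality of Durfee and K.~Saito. We prove the conjectured bound for absolutely isolated singularities if $k\le(n-\sqrt n)/2$, and for every $k$ if in addition $n$ is even and at most $14$. We also prove it for every $n$ and $k$ if the projectivized tangent cone has only isolated singularities of corank at most $2$. There is no condition on the multiplicity. The general case of the conjecture remains open.
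\end{abstract}
\maketitle

\centerline{\bf Introduction}
\bigskip\noindent
Let $f:(\C^n,0)\to(\C,0)$ be a holomorphic germ with an isolated critical point, where $n\ge3$. Write $f=f_d+f_{d+1}+\cdots$ with $f_j$ homogeneous of degree $j$ and $f_d\ne0$. Put
$$X:=\{f=0\},\qquad Z:=\{f_d=0\}\subset\PP^{n-1}.$$
We view the projectivized tangent cone $Z$ as a scheme, so that $\Sing Z$ is defined by the partial derivatives of $f_d$. Let $\Xt$ be the blow-up of $X$ at $0$. The singularity is called {\it absolutely isolated} if it satisfies the condition
$$\hbox{$X$ is resolved by finitely many blow-ups of isolated singular points.}\leqno({\rm AI})$$

Let $\mu_f$ be the Milnor number, and $\alpha_1,\dots,\alpha_{\mu_f}\in(0,n)$ the spectral numbers of $f$. For $\beta\in\R$, put
$$\aligned N_f(\beta)&:=\#\{i\mid\alpha_i\le\beta\},\\
\Phi_n(\beta)&:={\rm vol}\,\{x\in[0,1]^n\mid x_1+\cdots+x_n\le\beta\},\\
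\Delta_f(\beta)&:=\Phi_n(\beta)\,\mu_f-N_f(\beta).\endaligned\leqno(0.1)$$
K.~Saito \cite{KS} proposed to compare $N_f$ with $\Phi_n\mu_f$, and asked for which $\beta$ the latter dominates. For an integer $k$, the number $n!\,\Phi_n(k)$ is a sum of Eulerian numbers, and $N_f(k)$ is the dimension of a step of the Hodge filtration on the vanishing cohomology. In this case the expected answer is as follows.

\hd{Conjecture 1} (Eriksson and Freixas i Montplet \cite[Conjecture B]{EF}). We have $\Delta_f(k)>0$ for every integer $k$ with $0<k<n/2$.
\medskip

(The integers $n$ and $p$ of \cite{EF} are our $n-1$ and $k-1$.) Since $N_f(1)$ is the geometric genus $p_g$, the case $k=1$ is the inequality $n!\,p_g<\mu_f$, which goes back to Durfee \cite{Du} for $n=3$ and to \cite{KS} in general. It was treated for weighted homogeneous germs in \cite{YZ}, and for absolutely isolated surface singularities in \cite{Me}. It is now known in general.

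\hd{Theorem 1} (see \cite[Theorem 1 and Section 1.2]{LYZ}, and the references there for $n=3$). {\it Conjecture $1$ holds for $k=1$.}
\medskip

For $k\ge2$, the evidence in \cite{EF} consists of numerical checks and of the stability of the conjecture under the addition of two squares. We do not settle Conjecture~1. We prove it in the cases below, where no weighted homogeneity or Newton non-degeneracy is required and the multiplicity is arbitrary. Our main result is the following (see (2.6)).

\hd{Theorem 2.} {\it Assume $({\rm AI})$. Then $\Delta_f(k)>0$ for every positive integer
$$k\le\tfrac12\,(n-\sqrt n\,).$$
If $n\le14$, the same holds for every positive integer $k\le\frac n2-1$.}

\hd{Corollary 1.} {\it Conjecture $1$ holds for all absolutely isolated singularities in $\C^n$ if $n$ is even and $n\le14$.}
\medskip

The range of $k$ can be enlarged under a stronger condition:
$$\aligned&\hbox{$({\rm AI})$ holds, and the projectivized tangent cone at each center}\\[-3pt]
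&\hbox{of the resolution has only isolated singularities.}\endaligned\leqno({\rm AI}')$$
This holds for all superisolated singularities in the sense of \cite{Lu}, that is, whenever $\Xt$ is smooth. Every projective hypersurface of degree at least $2$ with isolated singularities is the tangent cone of such a germ. We show in (2.7) the following.

\hd{Theorem 3.} {\it Assume $({\rm AI}')$. Then $\Delta_f(2)>0$ if $n\ge5$. In particular, Conjecture $1$ holds for $f$ if $n=5$. If $n\ge4096$, then $\Delta_f(k)>0$ for every positive integer $k\le\frac n2-n^{1/4}$.}
\medskip

The most delicate case is $k=(n-1)/2$ with $n$ odd, where our main estimate leaves no margin. We can treat it when the singularities of $Z$ are mild, and condition (AI) is then unnecessary. Recall that the corank of a critical point is the corank of its Hessian. Write $N_{n,d}$ and $\Delta_{n,d}$ for the functions (0.1) attached to $x_1^d+\cdots+x_n^d$. The next theorem is proved in (2.8).

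\hd{Theorem 4.} {\it Assume that $Z$ has only isolated singularities of corank at most $2$ $($for instance, simple singularities$)$. Then Conjecture $1$ holds for $f$. More precisely, for every integer $k$ with $0<k<n/2$,
$$\Delta_f(k)\ge\Delta_{n,d}(k)>0,$$
and the first inequality is an equality if and only if $Z$ is smooth.}
\medskip

All these results start from the case where $Z$ is smooth. There we can answer K.~Saito's question for non-integral values as well (see (2.2)).

\hd{Theorem 5.} {\it If $Z$ is smooth, then $\Delta_f(\beta)>0$ for every real $\beta\in\bigl(0,\frac{n-1}2\bigr]$.}
\medskip

The proofs go by induction on the number of blow-ups. This strategy is due to Melle-Hern\'andez \cite{Me} in the case $n=3$, $k=1$. The comparison with the ordinary singularity of the same multiplicity is also central in \cite{LYZ} for $k=1$. For $k\ge2$ there is a new difficulty, since the singularities of $Z$ contribute to $N_f(k)$, and they can be arbitrarily complicated. We bound this contribution by an inequality of the type of Varchenko \cite{Va}, which we need also when $\dim\Sing Z=1$. We then show that the bound is smaller than $\Delta_{n,d}(k)$, uniformly in $d$.

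Section 1 collects the facts on spectra, Hodge polynomials and the function $\Phi_n$ that we use. Section 2 contains the estimate for one blow-up, Theorem (2.5), and the proofs of the theorems above.

\sect{1. Preliminaries}
We fix here the notation and state the known results on which the proofs depend.

\hd{1.1. Spectrum.} Let $g$ be a germ in $m$ variables with an isolated critical point, and $M_g$ its Milnor fiber. With $F$ the Hodge filtration of \cite{St2}, put
$$P_g(u):=\sum_p\dim{\rm Gr}_F^p\widetilde H^{m-1}(M_g,\C)\,u^p.$$
The coefficient of $u^p$ is the number of spectral numbers in $(m-1-p,m-p]$. For a polynomial $P$, let $\tau_pP$ be the sum of the coefficients of $u^j$ for $j\ge p$. Then, for any integer $k$,
$$\mu_g=P_g(1),\qquad N_g(k)=\tau_{m-k}P_g.\leqno(1.1.1)$$
We use the following standard properties, see \cite{St2}, \cite{St3}. The spectrum depends only on the hypersurface germ, and is symmetric with center $m/2$. Adding the square of a new variable shifts it by $1/2$. If $g$ has multiplicity $d$ and smooth projectivized tangent cone, it has the spectrum of $x_1^d+\cdots+x_m^d$. In this case we write $P_{m,d}$ for $P_g$, and we have by \cite{St1}
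$$\sum_it^{\alpha_i}=\bigl(t^{1/d}+\cdots+t^{(d-1)/d}\bigr)^m.\leqno(1.1.2)$$

\hd{1.2. Hodge polynomials.} For a complex variety $T$, put
$$e(T):=\sum_{j,p}(-1)^j\dim{\rm Gr}_F^pH^j_c(T,\C)\,u^p.$$
This is additive for decompositions into locally closed subvarieties.

Let $W$ be a smooth projective variety of dimension $m\ge2$. Let $D$ be a member of a base point free linear system on $W$, having only isolated singularities with local equations $g_1,\dots,g_s$. If $D^0$ is a smooth member of the system, then
$$e(D)-e(D^0)=(-1)^m\sum_jP_{g_j}.\leqno(1.2.1)$$
To see this, take the pencil spanned by $D$ and a general member. Its base locus avoids $\Sing D$. So its total space is smooth along $D$, and the parameter of the pencil is a local equation of $D$ at each singular point. The formula now follows from the vanishing cycle sequence of mixed Hodge structures \cite{St2}, since the limit Hodge filtration has the same graded dimensions as that of a smooth fiber.

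For any hypersurface $Y\subset\PP^m$ of degree $d$, choose a smooth hypersurface $Y^0$ of degree $d$, and put
$$Q_Y:=(-1)^m\bigl(e(Y)-e(Y^0)\bigr).$$
If $Y$ has only isolated singularities $g_1,\dots,g_s$, then (1.2.1) says that
$$Q_Y=\sum_jP_{g_j}.\leqno(1.2.2)$$
In general $Q_Y$ can have negative coefficients. For a union of two planes in $\PP^3$, it is $u-u^2$.

\hd{1.3. General linear sections.} Let $Y\subset\PP^m$ be a reduced hypersurface of degree $d\ge2$, with $m\ge2$. Let $\PP^0\subset\cdots\subset\PP^m$ be a general flag, and put $U_i:=\PP^i\setminus Y$. By \cite[Theorem 1]{DP}, the space $U_i$ is obtained up to homotopy by attaching cells of dimension $i$ to $U_{i-1}$. Let $\lambda_i$ be their number. By a theorem of Huh \cite{Hu}, the sequence $\lambda_0,\dots,\lambda_m$ is log-concave without internal zeros. Since $\lambda_0=1$ and $\lambda_1=d-1$, we get
$$\lambda_m\le(d-1)\,\lambda_{m-1}.\leqno(1.3.1)$$

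Put $L_Y:=(-1)^m\bigl(e(U_m)-u\,e(U_{m-1})\bigr)$. The pair $(U_m,U_{m-1})$ has cohomology only in degree $m$. Hence Poincar\'e duality on the smooth varieties $U_m$ and $U_{m-1}$ gives
$$L_Y=\sum_p\dim{\rm Gr}_F^pH^m(U_m,U_{m-1};\C)\,u^{m-p}.\leqno(1.3.2)$$
So $L_Y$ has non-negative coefficients, and $L_Y(1)=\lambda_m$.

\hd{1.4. Sums of uniform variables.} The function $\Phi_n$ is the distribution function of a sum $S_n$ of $n$ independent random variables uniform on $[0,1]$. Assume $n\ge2$. The density $\rho_n$ of $S_n$ is continuous, symmetric with center $n/2$, and strictly increasing on $[0,n/2]$. We have
$$\Phi_n(b)=\int_{b-1}^b\Phi_{n-1}(t)\,dt,\qquad\rho_n(b)=\Phi_{n-1}(b)-\Phi_{n-1}(b-1).\leqno(1.4.1)$$
For a positive integer $k$, we have $n!\,\Phi_n(k)=\sum_{j<k}A(n,j)$, where $A(n,j)$ is the number of permutations of $n$ letters with $j$ descents.

We use the one-dimensional case of Anderson's inequality \cite{An}. Let $\Psi$ be a primitive of a function $\psi$ which is symmetric with center $c$ and non-decreasing on $(-\infty,c]$. Then
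$$\Psi(a+z)+\Psi(a-z)\ge2\Psi(a)\qquad(a\le c,\ z\in\R).\leqno(1.4.2)$$
This holds because $\psi(a+t)\ge\psi(a-t)$ for $t\ge0$. Taking $\Psi=\Phi_m$ and averaging over $z=S_{n-m}-\frac{n-m}2$, we get
$$\Phi_n\bigl(a+\tfrac{n-m}2\bigr)\ge\Phi_m(a)\qquad\bigl(m\le n,\ a\le\tfrac m2\bigr).\leqno(1.4.3)$$

Put
$$r_n(b):=\frac{\rho_n(b)}{\Phi_{n-1}(b-1)}=\frac{\Phi_{n-1}(b)}{\Phi_{n-1}(b-1)}-1\qquad(b>1),$$
and $r_n(1):=+\infty$. The function $\Phi_{n-1}$ is log-concave, being a convolution of log-concave functions. Hence
$$\hbox{$r_n$ is non-increasing.}\leqno(1.4.4)$$

Let $\gamma_n:=\rho_n(n/2)$. By (1.4.1) and symmetry, $\Phi_{n-1}(\frac n2-1)=\frac12(1-\gamma_n)$. A probability density bounded by $\gamma_n$ has variance at least $1/(12\gamma_n^2)$, and $S_n$ has variance $n/12$. Therefore
$$r_n\bigl(\tfrac n2\bigr)=\frac{2\gamma_n}{1-\gamma_n},\qquad\gamma_n\ge\frac1{\sqrt n}.\leqno(1.4.5)$$

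\sect{2. Proofs of the main theorems}
We first treat ordinary singularities, then one blow-up, and then deduce Theorems 2--4. Throughout this section, $q:=d-1$.

\hd{2.1. Proposition.} {\it Let $n,d\ge2$. Let $\beta\in\R$ be such that $\sigma:=\frac{n-1}2-\beta\ge0$. Then
$$N_{n,d}(\beta)\le q^n\,\Phi_n(\beta-\sigma/q),\leqno(2.1.1)$$
and the inequality is strict if $N_{n,d}(\beta)>0$.}

\medskip\noindent{\it Proof.} Let $w_n(i)$ be the coefficient of $t^i$ in $(1+t+\cdots+t^{q-1})^n$. This sequence is symmetric with center $n(q-1)/2$. We claim that
$$w_n(i)>w_n(i-1)\qquad\bigl(0\le i\le n(q-1)/2\bigr).\leqno(2.1.2)$$
The difference of the two sides is $w_{n-1}(i)-w_{n-1}(i-q)$. For $n=2$ this equals $1$. For $n>2$, the integer $i$ lies in the support of $w_{n-1}$ and is strictly nearer to its center than $i-q$ is. So the claim follows by induction.

Put $\Psi(j):=\sum_{i\le j}w_n(i)$ for integers $j$, and extend $\Psi$ by linear interpolation. Then (1.4.2) applies to $\Psi$ with $c=\frac12(n(q-1)-1)$. By (1.1.2),
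$$N_{n,d}(\beta)=\Psi(j)\quad\hbox{with}\quad j:=\lfloor\beta d\rfloor-n.$$
If $j<0$ there is nothing to prove, so assume $j\ge0$. Put $y:=j+\frac{n+1}2$. Since $d=q+1$, we have
$$y\le\beta q-\sigma\le\tfrac{n-1}2\,q.\leqno(2.1.3)$$
In particular $j+1\le n(q-1)/2$, and so $j\le c$.

Let $x$ be uniformly distributed in $[0,1]^n$. The integer parts of the $qx_i$ are uniform on $\{0,\dots,q-1\}$, their fractional parts are uniform on $[0,1]$, and these $2n$ variables are independent. Let $S$ be the sum of the fractional parts. Conditioning on $S$, we get
$$q^n\,\Phi_n(y/q)={\mathbf E}\,\Psi(\lfloor y-S\rfloor)={\mathbf E}\,\Psi(j+\zeta),\qquad\zeta:=\bigl\lfloor\tfrac n2-S+\tfrac12\bigr\rfloor.$$
The variable $\zeta$ is the nearest integer to $\frac n2-S$. Its law is therefore symmetric with center $0$, and it takes the value $1$ with positive probability because $n\ge2$. By (1.4.2), we have $\Psi(j+z)+\Psi(j-z)\ge2\Psi(j)$ for every $z$. By (2.1.2) with $i=j+1$, this is strict for $z=1$. Hence $q^n\Phi_n(y/q)>\Psi(j)$. Together with (2.1.3), this proves Proposition (2.1).

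\hd{2.2. Proof of Theorem 5.} By (1.1) we have $N_f=N_{n,d}$ and $\mu_f=q^n$. If $N_f(\beta)=0$, the assertion holds since $\Phi_n(\beta)>0$. Otherwise it follows from the strict form of (2.1.1).

\hd{2.3. Proposition.} {\it Assume that $\Xt$ has only isolated singularities, with local equations $h_1,\dots,h_l$. Then $\dim\Sing Z\le1$, and
$$P_f=P_{n,d}+\sum_iP_{h_i}+Q_Z.\leqno(2.3.1)$$
Consequently, for every integer $k$,}
$$\Delta_f(k)=\Delta_{n,d}(k)+\sum_i\Delta_{h_i}(k)+\Phi_n(k)\,Q_Z(1)-\tau_{n-k}Q_Z.\leqno(2.3.2)$$

\noindent{\it Proof.} In a chart of the blow-up, $\Xt$ is defined by $f_d(1,y)+tf_{d+1}(1,y)+\cdots$. So its singular locus is $\Sing Z\cap\{f_{d+1}=0\}$. This set is finite, which gives $\dim\Sing Z\le1$.

By finite determinacy and Bertini's theorem, we may replace $X$ by a hypersurface of large degree $a$ in $\PP^n$ whose only singular point is the given one. Let $W$ be the blow-up of $\PP^n$ at this point, $E$ the exceptional divisor, and $H$ the pull-back of a hyperplane. Then $\Xt$ belongs to the base point free system $|aH-dE|$.

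A general member $\Xt^0$ of this system is smooth, and meets $E=\PP^{n-1}$ in a smooth hypersurface $Z^0$ of degree $d$. Its image $X^0\subset\PP^n$ has degree $a$ and a single singular point, whose projectivized tangent cone is $Z^0$. Apply (1.2.1) to $X$ and $X^0$ in $\PP^n$, and to $\Xt$ in $W$. We obtain
$$e(X)-e(X^0)=(-1)^n(P_f-P_{n,d}),\qquad e(\Xt)-e(\Xt^0)=(-1)^n\sum_iP_{h_i}.$$
By additivity, $e(X)=e(\Xt)-e(Z)+1$, and likewise for $X^0$. Since $e(Z^0)-e(Z)=(-1)^nQ_Z$, we get (2.3.1). Formula (2.3.2) then follows from (1.1.1). This proves Proposition (2.3).
\medskip

At $u=1$, formula (2.3.1) is the blow-up formula for the Milnor number in \cite{Me}. For superisolated singularities it also follows from the formula for the spectrum in \cite{MS}.

\hd{2.4. Proposition.} {\it Let $Y\subset\PP^m$ be a hypersurface of degree $d\ge2$, with $m\ge3$ and $\dim\Sing Y\le1$. Then $P_{m,d}-Q_Y$ has non-negative coefficients, and $Q_Y(1)\ge0$.}

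\medskip\noindent{\it Proof.} Consider first any reduced hypersurface $Y$ of degree $d$ in $\PP^m$ with $m\ge2$, and let $Y'$ be a general hyperplane section. By additivity,
$$Q_Y=(-1)^m\bigl(e(\PP^m\setminus Y^0)-e(\PP^m\setminus Y)\bigr).$$
The same formula holds for $Y'$, with $m-1$ in place of $m$. Hence $Q_Y+u\,Q_{Y'}=L_{Y^0}-L_Y$.

To compute $L_{Y^0}$, apply this identity to the cone over a smooth hypersurface of degree $d$ in $\PP^{m-1}$. For the cone, $Q_{Y'}=0$, and $Q_Y=P_{m,d}$ by (1.2.2). Moreover $L_Y=0$, since the projection from the vertex makes $U_m$ a line bundle over $U_{m-1}$. So $L_{Y^0}=P_{m,d}$, and for every reduced $Y$ we have
$$Q_Y+u\,Q_{Y'}=P_{m,d}-L_Y.\leqno(2.4.1)$$

Now let $Y$ be as in the proposition. It is reduced, and $Y'$ has only isolated singularities. So $Q_{Y'}$ and $L_Y$ have non-negative coefficients, by (1.2.2) and (1.3.2). The first assertion thus follows from (2.4.1).

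For the second, evaluate (2.4.1) at $u=1$, both for $Y$ and for $Y'$. A general hyperplane section of $Y'$ is smooth, so
$$Q_Y(1)+Q_{Y'}(1)=q^m-\lambda_m,\qquad Q_{Y'}(1)=q^{m-1}-\lambda_{m-1}.$$
By (1.3.1), we get $Q_Y(1)\ge(q-1)\,Q_{Y'}(1)\ge0$. This proves Proposition (2.4).
\medskip

When $Y$ has only isolated singularities, the first assertion is a case of the spectral bound of Varchenko \cite{Va} and Steenbrink \cite{St3}.

\hd{2.5. Theorem.} {\it Assume that $\Xt$ has only isolated singularities, with local equations $h_1,\dots,h_l$. Let $k$ be an integer with $1\le k\le\frac n2-1$, and put $\sigma:=\frac{n-1}2-k$. Assume one of the following conditions.

\smallskip\noindent
{\rm(a)} $\sigma\,r_n(k)\ge1$.

\noindent
{\rm(b)} $Z$ has only isolated singularities, and $\sigma\,r_n(k)\ge1-2\Phi_n(k)$.

\smallskip\noindent
Then}
$$\Delta_f(k)>\sum_i\Delta_{h_i}(k).$$

\noindent{\it Proof.} The assumption on $k$ forces $n\ge4$ and $\sigma>0$. Put $\nu:=N_{n-1,d}(k-1)=\tau_{n-k}P_{n-1,d}$. By Propositions (2.3) and (2.4),
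$$\tau_{n-k}Q_Z\le\nu,\qquad Q_Z(1)\ge0.$$
Put $\theta:=1$ in case (a), and $\theta:=1-2\Phi_n(k)>0$ in case (b). We claim that
$$\Phi_n(k)\,Q_Z(1)-\tau_{n-k}Q_Z\ge-\theta\nu.\leqno(2.5.1)$$
This is clear in case (a). In case (b), let $g_1,\dots,g_s$ be the singularities of $Z$. Then $\tau_{n-k}Q_Z=\sum_jN_{g_j}(k-1)$ and $Q_Z(1)=\sum_j\mu_{g_j}$. The spectrum of $g_j$ is symmetric with center $\frac{n-1}2>k-1$. So $Q_Z(1)\ge2\tau_{n-k}Q_Z$, and (2.5.1) follows.

By (2.3.2) and (2.5.1), it remains to show that $\Delta_{n,d}(k)>\theta\nu$. If $\nu=0$, this is Theorem 5. Assume $\nu>0$, and put $b:=k-\sigma/q$. Proposition (2.1) in $n-1$ variables, with $\beta=k-1$, gives
$$\nu\le q^{n-1}\,\Phi_{n-1}\bigl(k-1-(\sigma+\tfrac12)/q\bigr)\le q^{n-1}\,\Phi_{n-1}(b-1).\leqno(2.5.2)$$
In particular $1<b<k$. Now use Proposition (2.1) in $n$ variables. Since $\rho_n$ is strictly increasing on $[b,k]$, we get
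$$\Delta_{n,d}(k)\ge q^n\bigl(\Phi_n(k)-\Phi_n(b)\bigr)>q^{n-1}\sigma\,\rho_n(b).$$
By (2.5.2), (1.4.4) and the hypothesis, we finally have
$$q^{n-1}\sigma\,\rho_n(b)\ge\sigma\,r_n(b)\,\nu\ge\sigma\,r_n(k)\,\nu\ge\theta\nu.$$
This proves Theorem (2.5).

\hd{2.6. Proof of Theorem 2.} Both ranges of $k$ are empty for $n=3$. For $n\ge4$, both are contained in $[1,\frac n2-1]$. If $f$ satisfies (AI), then so do the germs $h_i$, which have $n$ variables and need fewer blow-ups. Condition (a) of Theorem (2.5) depends only on $n$ and $k$. By induction on the number of blow-ups, it is therefore enough to verify (a).

Assume $k\le\frac12(n-\sqrt n)$. By (1.4.5) and (1.4.4),
$$\sigma\ge\frac{\sqrt n-1}2\ge\frac{1-\gamma_n}{2\gamma_n}=\frac1{r_n(n/2)}\ge\frac1{r_n(k)}.$$
So (a) holds.

Assume next $n\le14$ and $k\le\frac n2-1$. Then $\sigma\ge\frac12$, so it suffices to show $r_n(k)\ge2$. This is trivial for $k=1$. By (1.4.4), we may thus assume $n\ge6$ and $k=\lfloor n/2\rfloor-1$. By (1.4), the number $r_n(k)$ is the quotient of the last two entries in the corresponding row below.
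$$\begin{array}{c|c|r|r}
n&k&A(n-1,k-1)&\sum_{j\le k-2}A(n-1,j)\\ \hline
6&2&26&1\\
7&2&57&1\\
8&3&1191&121\\
9&3&4293&248\\
10&4&88234&15111\\
11&4&455192&48854\\
12&5&9738114&2358162\\
13&5&66318474&10670040\\
14&6&1505621508&470302890
\end{array}$$
Each quotient exceeds $2$, and Theorem 2 follows. So does Corollary 1, since for even $n$ an integer $k<n/2$ satisfies $k\le\frac n2-1$.

\hd{2.7. Proof of Theorem 3.} If $Z$ has only isolated singularities $g_1,\dots,g_s$, then the singularities of $\Xt$ are isolated too. By (1.2.2), formula (2.3.2) becomes
$$\aligned\Delta_f(k)=\Delta_{n,d}(k)&+\sum_i\Delta_{h_i}(k)+\sum_j\Delta_{g_j}(k-1)\\
&+\bigl(\Phi_n(k)-\Phi_{n-1}(k-1)\bigr)\sum_j\mu_{g_j}.\endaligned\leqno(2.7.1)$$
Here $\Delta_{g_j}$ is defined with $\Phi_{n-1}$, as $g_j$ has $n-1$ variables. By (1.4.1), the coefficient of $\sum_j\mu_{g_j}$ is positive for $0<k<n/2$.

Let $k=2$ and $n\ge5$. Then $\Delta_{n,d}(2)>0$ by Theorem 5, and $\Delta_{g_j}(1)>0$ by Theorem 1. Condition $({\rm AI}')$ passes to the germs $h_i$. So the first assertion follows from (2.7.1) by induction on the number of blow-ups.

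For the last assertion, the same induction reduces us to the inequality in condition (b) of Theorem (2.5). Put
$$y:=n^{1/4}\ge8,\qquad\gamma:=\gamma_n,\qquad\rho:=\rho_n\bigl(\tfrac n2-y\bigr).$$
By Fourier inversion,
$$\gamma-\rho=\frac1\pi\int_{\R}\Bigl(\frac{\sin t}t\Bigr)^n(1-\cos2yt)\,dt.$$
We have $1-\cos2yt\le2y^2t^2$, and $|\sin t/t|\le e^{-t^2/6}$ for $|t|\le\pi$. Hence
$$\gamma-\rho\le\frac{2y^2}\pi\Bigl(\frac{\sqrt\pi}2\Bigl(\frac6n\Bigr)^{3/2}+\frac{2\pi^{3-n}}{n-3}\Bigr)\le\frac{9y^2}{n^{3/2}}=\frac9{y^4}.$$
By (1.4.5) we have $\gamma\ge y^{-2}$. So $\rho\ge\frac{55}{64}\,y^{-2}$, and
$$y(\gamma-\rho)\le\tfrac98\,y^{-2}\le\tfrac32\,\rho\le2y^2\gamma\rho-\tfrac12\,\rho.$$
This can be rewritten as
$$\bigl(y-\tfrac12\bigr)\rho\ge y\gamma\,(1-2y\rho).\leqno(2.7.2)$$
On the other hand, (1.4.1) and the monotonicity of $\rho_n$ give
$$0<\Phi_{n-1}\bigl(\tfrac n2-y-1\bigr)\le\Phi_n\bigl(\tfrac n2-y\bigr)\le\tfrac12-y\rho.$$
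With (2.7.2), this yields $(y-\frac12)\,r_n(\frac n2-y)\ge2y\gamma$.

Now let $x:=\frac n2-k\ge y$, so that $\sigma=x-\frac12$. By (1.4.4),
$$\sigma\,r_n(k)\ge\frac{x-\frac12}{y-\frac12}\,2y\gamma\ge2x\gamma\ge1-2\Phi_n(k).$$
The last inequality holds because $1-2\Phi_n(k)$ is the integral of $\rho_n$ over an interval of length $2x$. So (b) holds, and Theorem 3 follows.

\hd{2.8. Proof of Theorem 4.} We first check Conjecture 1 for a germ $h$ of corank at most $3$ in $n\ge3$ variables. This is the suspension argument of \cite{EF}. By the splitting lemma, $h$ is the sum of $n-m$ squares and a germ $h'$ in $m$ further variables, where $m\in\{3,4\}$ has the parity of $n$. Let $k$ be an integer with $0<k<n/2$, and put $k':=k-\frac{n-m}2$. Then $k'$ is an integer smaller than $m/2$, and $N_h(k)=N_{h'}(k')$. If $k'\le0$, this number vanishes. Otherwise $k'=1$, and Theorem 1 together with (1.4.3) gives
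$$N_h(k)=N_{h'}(1)<\Phi_m(1)\,\mu_h\le\Phi_n(k)\,\mu_h.$$

Now let $f$ be as in Theorem 4, and consider the terms of (2.7.1). Each $h_i$ restricts on the exceptional divisor to a local equation of $Z$, which has corank at most $2$. So $h_i$ has corank at most $3$, and $\Delta_{h_i}(k)>0$. If $k=1$, then $\Delta_{g_j}(k-1)=0$. If $k\ge2$, then $n-1\ge4$ and $0<k-1<\frac{n-1}2$, so $\Delta_{g_j}(k-1)>0$ by the first paragraph.

Hence $\Delta_f(k)\ge\Delta_{n,d}(k)$. The last term of (2.7.1) makes this inequality strict if $Z$ is singular. If $Z$ is smooth, we have equality by (1.1). Finally $\Delta_{n,d}(k)>0$ by Theorem 5. This proves Theorem 4.

\hd{2.9. Remark.} Two things are missing for a proof of Conjecture 1 by this method.

The first concerns the values of $k$ near $n/2$. Under condition $({\rm AI}')$, formula (2.7.1) shows that it would suffice to have
$$N_g(k-1)\le\Phi_n(k)\,\mu_g$$
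for all isolated singularities $g$ in $n-1$ variables. This is weaker than Conjecture 1 for $g$, but we cannot prove it in general.

The second is that $\Xt$ may have non-isolated singularities. This happens, for instance, for $x_n^2+g(x_1,\dots,x_{n-1})$ if $g$ has multiplicity at least $4$. Proposition (2.3) does not apply in that case.

\hd{2.10. Examples.} (i) Let $n=5$, $d=4$, $k=2$. Then $\Phi_5(2)=\frac9{40}$ and $N_{5,4}(2)=1+5+15+30=51$. So
$$\Delta_{5,4}(2)=\tfrac9{40}\cdot243-51=\tfrac{147}{40}.$$
Let $Z$ be a quartic threefold with $s$ nodes, and $f=f_4+\ell^5$ with $\ell$ a general linear form. Then $\Xt$ is smooth, and (2.3.1) gives $\mu_f=243+s$ and $N_f(2)=51$.

\smallskip\noindent
(ii) Let $n\ge4$. Assume that $\Sing Z$ has dimension one, and that $Z$ has transversal type $A_1$ at the general point of each curve in $\Sing Z$. Let $f=f_d+f_{d+1}$ with $f_{d+1}$ general. Then $\Xt$ has only nodes. So $f$ satisfies (AI) but not $({\rm AI}')$, and Theorem 2 applies whatever the remaining singularities of $Z$ are.

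\end{document}
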